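\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\ban}{\operatorname{Ban}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\psh}{\operatorname{PSH}}
\newcommand{\vol}{\operatorname{vol}}

\title{Quantization on big line bundles by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace*{-1.5cm}

\noindent\textbf{Abstract.}
We give a short proof of Finski's theorem that the Mabuchi-Darvas distances on a big line bundle are limits of the rescaled distances between the associated sup-norms.
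The proof does not pass through the ample case.
It bounds the relative spectrum of two $L^2$-norms from each end of the Mabuchi geodesic by the submean value inequality.
The same count also gives Finski's characterization of submultiplicative norms, without any use of Mabuchi geometry.

\tableofcontents

\section{Introduction}\label{sect_intro}

The purpose of this paper is to give a direct proof of the asymptotic isometry theorem of Finski \cite{FinBig}.
Throughout, $X$ is a connected complex projective manifold of dimension $n$, $L$ is a \textit{big line bundle} on $X$, and $n_k := \dim H^0(X, L^{\otimes k})$.

The theorem compares two geometries.
The metrics on $L$ with plurisubharmonic (psh) potentials of minimal singularities carry the \textit{Mabuchi-Darvas distances} $d_p$, $p \in [1, +\infty[$.
These originate in \cite{Mabuchi}, \cite{Darvas}, and were extended to big and nef classes by Di Nezza-Lu \cite{DiNezzaLu} and to big classes by Gupta \cite{Gupta}.
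The norms on $H^0(X, L^{\otimes k})$ carry quasi-distances, also written $d_p$.
Both are recalled in Section \ref{sect_prel}.
A continuous metric $h^L_0$ on $L$ gives an object on each side: its psh envelope $P(h^L_0)$ and its sup-norm $\ban^{\infty}_k(h^L_0)$.

\begin{thm}[{Finski \cite[Theorem 1.1]{FinBig}}]\label{thm_isom}
Let $h^L_0$, $h^L_1$ be continuous metrics on $L$, and let $p \in [1, +\infty[$. Then
\begin{equation}\label{eq_isom}
	\lim_{k \to \infty} \frac{1}{k} d_p\big(\ban^{\infty}_k(h^L_0), \ban^{\infty}_k(h^L_1)\big)
	=
	d_p\big(P(h^L_0), P(h^L_1)\big).
\end{equation}
\end{thm}

\begin{rem}
a) For smooth positive metrics on an ample line bundle, the $L^2$-version of (\ref{eq_isom}) is due to Chen-Sun \cite{ChenSun} ($p = 2$) and Berndtsson \cite{Berndtsson}. Darvas-Lu-Rubinstein \cite{DLR} extended it to finite energy metrics.
For big $L$, the case $p = 1$ corresponds to the theorem of Berman-Boucksom \cite{BB} on volumes of unit balls.
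Chen-Maclean \cite{ChenMaclean} showed, by truncation and Okounkov bodies, that the relative spectra have a limit distribution, so that the limit in (\ref{eq_isom}) exists.
We use none of these results.

b) To our knowledge, the only earlier proof for all $p$ is the one in \cite{FinBig}.
It combines Demailly's regularization, resolution of singularities and a contraction property of $d_p$ to approximate $L$ by ample $\mathbb{Q}$-line bundles on birational models.
It then applies the ample case, compares distances on a vector space and on a subspace, and removes a divisibility condition on $k$.
The ample case, in Berndtsson's proof, rests in turn on the positivity of direct images, the regularity of geodesics and the spectral asymptotics of Toeplitz operators.
All of these steps are replaced here by the count in Section \ref{sect_quant}.
\end{rem}

The count applies to the second main result of \cite{FinBig} as well.
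Let $N = (N_k)$ be a sequence of norms $N_k = \| \cdot \|_k$ on the spaces $H^0(X, L^{\otimes k})$.
It is \textit{submultiplicative} if $\| s \cdot s' \|_{k + l} \leq \| s \|_k \cdot \| s' \|_l$ for all sections $s, s'$ of degrees $k, l \geq 1$.
It is \textit{bounded} if it lies between the sup-norms of two bounded metrics.
For such $N$, we denote by $FS(N)_*$ the lower semicontinuous regularization of the infimum of the Fubini-Study metrics $FS(N_k)^{1/k}$, see (\ref{eq_fs}).

\begin{thm}[{Finski \cite[Theorem 1.3]{FinBig}}]\label{thm_char}
Let $N$ be bounded and submultiplicative, and let $p \in [1, +\infty[$. Then
\begin{equation}
	\lim_{k \to \infty} \frac{1}{k} d_p\big(N_k, \ban^{\infty}_k(FS(N)_*)\big) = 0.
\end{equation}
\end{thm}

\begin{rem}
The ample case is from \cite{FinSubm}.
We keep two ideas of \cite{FinBig}: to work in the subring generated by one degree, and to extend sections from its Kodaira image following Bost \cite{Bost} and Randriambololona \cite{Randriam}.
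We do not need Theorem \ref{thm_isom}, the comparison of symmetric tensor norms from \cite{FinSubm}, or the theory of regularizable from above metrics from \cite{FinBig}.
\end{rem}

Let us describe the proof of Theorem \ref{thm_isom} and the origin of its ingredients.
We take a basis orthogonal for both $L^2$-norms.
Each of its elements defines a subgeodesic which is affine in time, and whose slope is the corresponding point of the rescaled relative spectrum.
This subgeodesic lies below the Mabuchi geodesic.
Hence the elements of slope at least $\tau$ are exponentially small wherever the initial speed of the geodesic is less than $\tau$.
The submean value inequality limits the number of orthonormal sections which can concentrate on the remaining set.
Reversing time bounds the number of elements of slope at most $\tau$.
For almost every $\tau$, the two bounds add up asymptotically to $n_k$, so both are sharp.

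The scheme of pinching the spectrum between the two ends of the geodesic is Berndtsson's \cite{Berndtsson}, who derives the two bounds from the curvature of direct images.
Our subgeodesic inequality is the easy half of the comparison between Bergman and Mabuchi geodesics in \cite{PhongSturm}, \cite{Berndtsson}.
Combining exponential decay with local Morse inequalities is Berman's method \cite{BermanMorse}, \cite{BermanEnv}. For filtrations on ample line bundles, related arguments appear in Ross-Witt Nystr\"om \cite{RWN} and Hisamoto \cite{Hisamoto}.
Our observation is that the easy half already gives both bounds, and that it requires no positivity.

The paper is arranged as follows.
Section \ref{sect_prel} recalls the definitions and states the results we quote for Theorem \ref{thm_isom}.
Section \ref{sect_quant} proves Theorem \ref{thm_isom}, and Section \ref{sect_subm} proves Theorem \ref{thm_char}.

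\medskip
\textbf{Notation.}
We fix a smooth metric $h^L$ on $L$, set $\theta := c_1(L, h^L)$, and write $|s|$ for the induced pointwise norm of $s \in H^0(X, L^{\otimes k})$.
A metric $h^L \cdot e^{-2\phi}$ is identified with its potential $\phi$. Its curvature is $\theta_{\phi} := \theta + \ddc \phi$, where $\ddc := \frac{\sqrt{-1}}{\pi} \partial \overline{\partial}$.
The set $\psh(X, \theta)$ of $\theta$-psh functions contains $\frac{1}{k} \log |s|$ for every $s \neq 0$.

The sup-norm $\| s \|_{\ban^{\infty}_k(\phi)}$ is the least $c \geq 0$ such that $|s| \leq c \cdot e^{k \phi}$ on $X$.
We fix a smooth positive volume form $dV_X$ of mass one, and set $\| s \|^2_{\hilb_k(\phi)} := \int_X |s|^2 e^{-2k\phi} dV_X$.

\section{Preliminaries from linear algebra and pluripotential theory}\label{sect_prel}

This section describes the two sides of (\ref{eq_isom}).
Section \ref{sect_norms} treats norms, and Section \ref{sect_mab} treats metrics.

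\subsection{Quasi-distances between norms}\label{sect_norms}

For two norms $N = \| \cdot \|$, $N' = \| \cdot \|'$ on a complex vector space $V$ of dimension $d$, set
\begin{equation}\label{eq_spec}
	\Lambda_j(N, N') := \sup_{\substack{W \subset V \\ \dim W = j}} \ \inf_{w \in W \setminus \{0\}} \log \frac{\| w \|'}{\| w \|},
	\qquad
	d_p(N, N')^p := \frac{1}{d} \sum_{j = 1}^{d} |\Lambda_j(N, N')|^p.
\end{equation}
If both norms are Hermitian, there is an $N$-orthonormal basis which is $N'$-orthogonal. By the min-max principle, the $N'$-norms of its elements are the numbers $e^{\Lambda_j}$.

If $e^{-c} N \leq M \leq e^{c} N$ and $e^{-c} N' \leq M' \leq e^{c} N'$, then $|\Lambda_j(M, M') - \Lambda_j(N, N')| \leq 2c$ for all $j$. Hence
\begin{equation}\label{eq_stab}
	\big| d_p(M, M') - d_p(N, N') \big| \leq 2c.
\end{equation}

\subsection{Envelopes, volumes and Mabuchi geometry}\label{sect_mab}

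For a continuous function $\phi$, the envelope $P(\phi)$ is the largest $\theta$-psh function below $\phi$.
Applying this to the functions $\frac{1}{k} \log |s|$, we get
\begin{equation}\label{eq_ban_env}
	\ban^{\infty}_k(P(\phi)) = \ban^{\infty}_k(\phi).
\end{equation}
A function $u \in \psh(X, \theta)$ has \textit{minimal singularities} if $u \geq P(0) - c$ for some $c \in \real$. This holds for every $P(\phi)$.
We write $\theta_u^n$ for the non-pluripolar Monge-Amp\`ere measure of \cite{BEGZ}.

We quote two classical formulas.
The first, due to Fujita \cite{Fujita} and Boucksom \cite{Boucksom}, see also \cite{BEGZ}, says that for any $u \in \psh(X, \theta)$ with minimal singularities,
\begin{equation}\label{eq_vol}
	\vol(L) := \lim_{k \to \infty} \frac{n!}{k^n} n_k = \int_X \theta_u^n > 0.
\end{equation}
The second, due to Berman \cite[Theorem 1.1]{BermanEnv}, see also \cite{DiNezzaTrapani}, says that for any smooth $\phi$,
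\begin{equation}\label{eq_contact}
	\theta_{P(\phi)}^n = \mathbf{1}_{\{ P(\phi) = \phi \}} \cdot \theta_{\phi}^n.
\end{equation}

Now let $u_0, u_1 \in \psh(X, \theta)$ have minimal singularities.
A \textit{subgeodesic} between them is a path $w_t$, $t \in ]0, 1[$, such that $(x, z) \mapsto w_{\operatorname{Re} z}(x)$ is psh with respect to the pull-back of $\theta$, and $\limsup_{t \to i} w_t \leq u_i$ for $i = 0, 1$.
The \textit{Mabuchi geodesic} $u_t$ is the supremum of all subgeodesics.
In particular, for $w \in \psh(X, \theta)$ and $\lambda \in \real$,
\begin{equation}\label{eq_max}
	w \leq u_0 \ \text{ and } \ w + \lambda \leq u_1
	\quad \Longrightarrow \quad
	w + t \lambda \leq u_t \ \text{ for all } t \in [0, 1].
\end{equation}
Each $u_t$ is $\theta$-psh. Outside the pluripolar set $\{ u_0 = -\infty \}$, the map $t \mapsto u_t(x)$ is convex and Lipschitz on $[0, 1]$, uniformly in $x$, see \cite{DDL}, \cite[\S 2.5]{Gupta}.
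So the one-sided derivatives $\dot{u}_0 \leq \dot{u}_1$ at $t = 0, 1$ are bounded Borel functions outside this set.

The Mabuchi-Darvas distance is characterized by the following statement.

\begin{thm}[{Gupta \cite[Theorems 4.7, 4.11 and 4.13]{Gupta}}]\label{thm_gupta}
For $p \in [1, +\infty[$, $d_p$ is a distance on the set of $\theta$-psh functions with minimal singularities, and it has the following properties.

a) If $u_0$, $u_1$ are the envelopes of smooth functions, then
\begin{equation}\label{eq_speed}
	d_p(u_0, u_1)^p = \frac{1}{\vol(L)} \int_X |\dot{u}_0|^p \, \theta_{u_0}^n.
\end{equation}

b) In general, $d_p(u_0, u_1) = \lim_{j \to \infty} d_p(P(f_{0, j}), P(f_{1, j}))$ for any sequences of smooth functions $f_{i, j}$ decreasing to $u_i$, $i = 0, 1$.
\end{thm}

Properties a) and b) belong to the theorems by which Gupta shows that $d_p$ is well defined, and they can be taken as its definition.
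Neither they nor (\ref{eq_contact}) involve holomorphic sections.
The only fact about sections that we quote for Theorem \ref{thm_isom} is the dimension count (\ref{eq_vol}).

\section{Quantization of distances}\label{sect_quant}

The aim of this section is to prove Theorem \ref{thm_isom}.
In Section \ref{sect_count}, we bound the size of an orthonormal family which concentrates on a given set.
In Section \ref{sect_pinch}, we apply this bound at the two ends of a geodesic.

\subsection{Counting concentrated sections}\label{sect_count}

Let $Y$ be a compact complex manifold of dimension $n$ with a smooth positive volume form $dV_Y$.
Let $F$ be any holomorphic line bundle on $Y$, with a smooth metric whose first Chern form is $\alpha$.
We set $\alpha^n_+ := \mathbf{1}_{\{ \alpha > 0 \}} \cdot \alpha^n$.
We write $| \cdot |_F$ and $\| \cdot \|_{L^2}$ for the pointwise norm and the $L^2$-norm on $H^0(Y, F^{\otimes k})$, and define
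\[
	B_k(y) := \sup \big\{ |s(y)|_F^2 : s \in H^0(Y, F^{\otimes k}), \ \| s \|_{L^2} \leq 1 \big\}.
\]
The next lemma is Berman's local Morse inequality \cite{BermanMorse}. We include its short proof.

\begin{lem}\label{lem_morse}
There is $C > 0$ such that $B_k \leq C k^n$ for all $k \geq 1$. Moreover, at every point of $Y$,
\[
	\limsup_{k \to \infty} \frac{n!}{k^n} B_k \cdot dV_Y \leq \alpha^n_+.
\]
\end{lem}

\begin{proof}
Fix $y \in Y$.
Choose holomorphic coordinates $z$ centered at $y$, in which $dV_Y$ is $1 + O(|z|)$ times the Lebesgue measure, and a holomorphic frame of $F$ of norm $e^{-\Phi}$, so that $\Phi(z) = \sum a_i |z_i|^2 + O(|z|^3)$ with $a_i \in \real$.
At $y$, we then have $\alpha^n = n! \prod (2 a_i / \pi) \cdot dV_Y$.

Represent $s \in H^0(Y, F^{\otimes k})$ by a holomorphic function $g$ in this frame.
The mean of $|g|^2$ over any small torus $\{ |z_i| = \rho_i, \ i = 1, \ldots, n \}$ is at least $|g(0)|^2 = |s(y)|_F^2$.
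For fixed $R > 0$, on the polydisc of radius $R / \sqrt{k}$ we have $k \Phi = k \sum a_i |z_i|^2 + O(k^{-1/2})$.
Integrating over this polydisc gives
\[
	\| s \|_{L^2}^2
	\geq
	\big(1 - O(k^{-1/2})\big) \cdot \frac{|s(y)|_F^2}{k^n} \cdot \prod_{i = 1}^{n} \int_0^R e^{-2 a_i \rho^2} \, 2 \pi \rho \, d\rho.
\]
By compactness, the $a_i$ and the error terms can be bounded uniformly in $y$, so $R = 1$ gives the first claim.
For the second, let $k \to \infty$ and then $R \to \infty$.
The $i$-th integral tends to $\pi / (2 a_i)$ if $a_i > 0$, and to $+\infty$ otherwise.
\end{proof}

\begin{lem}\label{lem_count}
Let $S_k \subset H^0(Y, F^{\otimes k})$ be $L^2$-orthonormal families, and let $A \subset Y$ be a Borel set.
Assume that for almost every $y \in Y \setminus A$, we have $\max_{s \in S_k} |s(y)|_F \to 0$ as $k \to \infty$, where $\max \emptyset := 0$.
Then
\[
	\limsup_{k \to \infty} \frac{n!}{k^n} \# S_k \leq \int_A \alpha^n_+.
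\]
\end{lem}

\begin{proof}
The function $b_k := n! \, k^{-n} \sum_{s \in S_k} |s|_F^2$ has integral $n! \, k^{-n} \# S_k$.
Bessel's inequality gives $b_k \leq n! \, k^{-n} B_k$.
By Lemma \ref{lem_morse}, the $b_k$ are therefore uniformly bounded, and $\limsup b_k \cdot dV_Y \leq \alpha^n_+$.
In particular, $\# S_k = O(k^n)$, so the assumption implies that $b_k \to 0$ almost everywhere on $Y \setminus A$.
We conclude by the reverse Fatou lemma.
\end{proof}

\subsection{The relative spectrum and the two ends of a geodesic}\label{sect_pinch}

We first find the limit distribution of the relative spectrum for smooth potentials $\phi_0$, $\phi_1$.
For large $k$, choose a basis $s_1, \ldots, s_{n_k}$ of $H^0(X, L^{\otimes k})$ which is orthonormal for $\hilb_k(\phi_0)$ and orthogonal for $\hilb_k(\phi_1)$.
Define $\lambda_j \in \real$ by
\[
	\| s_j \|_{\hilb_k(\phi_1)} = e^{-k \lambda_j},
\]
so that $|\lambda_j| \leq \sup |\phi_0 - \phi_1|$.
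Let $u_t$ be the Mabuchi geodesic from $u_0 := P(\phi_0)$ to $u_1 := P(\phi_1)$, and set
\[
	\mu_k := \frac{1}{n_k} \sum_{j = 1}^{n_k} \delta_{\lambda_j},
	\qquad
	\nu_i := (\dot{u}_i)_* \Big( \frac{\theta_{u_i}^n}{\vol(L)} \Big), \quad i = 0, 1.
\]
These are probability measures, see (\ref{eq_vol}), and they are supported in a fixed compact interval.

\begin{thm}\label{thm_spec}
The measures $\mu_k$ converge weakly to $\nu_0$, as $k \to \infty$.
\end{thm}

\begin{proof}
Adding a constant $c$ to $\phi_1$ replaces $\lambda_j$ by $\lambda_j + c$ and $u_t$ by $u_t + tc$. This translates all the measures by $c$, so we may assume that $\phi_0 \leq \phi_1$.
Then $\lambda_j \geq 0$. Also, $u_t \geq u_0$ by (\ref{eq_max}), so $0 \leq \dot{u}_0 \leq \dot{u}_1$.
Thus all the measures are supported in $[0, +\infty[$.

By Lemma \ref{lem_morse}, there is $C \geq 1$ such that
\begin{equation}\label{eq_bm}
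	\hilb_k(\phi_i) \leq \ban^{\infty}_k(\phi_i) \leq C k^{n/2} \cdot \hilb_k(\phi_i), \qquad i = 0, 1.
\end{equation}
Hence the $\theta$-psh function $w := \frac{1}{k} \log \big( |s_j| / (C k^{n/2}) \big)$ satisfies $w \leq \phi_0$ and $w + \lambda_j \leq \phi_1$.
By the definition of the envelopes, $w \leq u_0$ and $w + \lambda_j \leq u_1$.
Now (\ref{eq_max}) gives
\begin{equation}\label{eq_key}
	|s_j| \cdot e^{-k \phi_0} \leq C k^{n/2} \cdot e^{k (u_t - t \lambda_j - \phi_0)}, \qquad t \in [0, 1].
\end{equation}

Fix $\tau \in \real$, and put
\[
	S_k := \{ s_j : \lambda_j \geq \tau \},
	\qquad
	A := \{ u_0 = \phi_0 \} \cap \{ \dot{u}_0 \geq \tau \}.
\]
For every $x \notin A$, there is $t \in [0, 1]$ with $u_t(x) - t \tau < \phi_0(x)$.
Indeed, if $u_0(x) < \phi_0(x)$, we take $t = 0$.
Otherwise, $u_0(x) = \phi_0(x)$ and $\dot{u}_0(x) < \tau$, and any small $t > 0$ will do.
With this $t$, (\ref{eq_key}) shows that $\max_{s \in S_k} |s(x)| e^{-k \phi_0(x)} \to 0$.
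So Lemma \ref{lem_count} applies to $L$ with the metric $\phi_0$.
Together with (\ref{eq_vol}) and (\ref{eq_contact}), it yields
\begin{equation}\label{eq_upper}
	\limsup_{k \to \infty} \mu_k([\tau, +\infty[)
	\leq
	\frac{1}{\vol(L)} \int_A (\theta_{\phi_0})^n_+
	\leq
	\frac{1}{\vol(L)} \int_A \theta_{u_0}^n
	\leq
	\nu_0([\tau, +\infty[).
\end{equation}

The proof of (\ref{eq_upper}) did not use the inequality $\phi_0 \leq \phi_1$, so we may exchange $\phi_0$ and $\phi_1$ in it.
This replaces $s_j$, $\lambda_j$, $u_t$, $\dot{u}_0$ by $e^{k \lambda_j} s_j$, $-\lambda_j$, $u_{1 - t}$, $-\dot{u}_1$.
With $-\tau$ in place of $\tau$, we obtain $\limsup \mu_k(]-\infty, \tau]) \leq \nu_1(]-\infty, \tau])$.
Passing to complements, we arrive at
\begin{equation}\label{eq_pinch}
	\nu_1(]\tau, +\infty[)
	\leq
	\liminf_{k \to \infty} \mu_k([\tau, +\infty[)
	\leq
	\limsup_{k \to \infty} \mu_k([\tau, +\infty[)
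	\leq
	\nu_0([\tau, +\infty[).
\end{equation}
The integrals of the two outer terms over $\tau \in ]0, +\infty[$ are the first moments of $\nu_1$ and $\nu_0$.
By (\ref{eq_speed}), these are $d_1(u_1, u_0)$ and $d_1(u_0, u_1)$, which are equal.
Hence all the terms of (\ref{eq_pinch}) coincide for almost every $\tau > 0$, and this implies the weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isom}]
Let $\phi_i$ be the potential of $h^L_i$, and let $u_i := P(\phi_i)$.
If $\phi_0$, $\phi_1$ are smooth, then Theorem \ref{thm_spec} and (\ref{eq_speed}) give
\[
	\frac{1}{k^p} d_p\big(\hilb_k(\phi_0), \hilb_k(\phi_1)\big)^p
	=
	\int_{\real} |\lambda|^p \, d\mu_k(\lambda)
	\ \longrightarrow \
	\int_{\real} |\lambda|^p \, d\nu_0(\lambda)
	=
	d_p(u_0, u_1)^p.
\]
By (\ref{eq_stab}) and (\ref{eq_bm}), passing to the sup-norms changes $d_p$ by $O(\log k)$. This proves (\ref{eq_isom}) for smooth metrics.

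If $\phi_0$, $\phi_1$ are only continuous, choose smooth functions $f_{i, j}$ decreasing to the upper semicontinuous function $u_i \leq \phi_i$.
Dini's theorem, applied to $\max \{ f_{i, j} - \phi_i, 0 \}$, gives $u_i \leq f_{i, j} \leq \phi_i + \epsilon_j$ with $\epsilon_j \to 0$.
By (\ref{eq_ban_env}), it follows that
\[
	e^{-k \epsilon_j} \ban^{\infty}_k(\phi_i) \leq \ban^{\infty}_k(f_{i, j}) \leq \ban^{\infty}_k(\phi_i).
\]
By (\ref{eq_stab}) and the smooth case, the upper and lower limits of $\frac{1}{k} d_p(\ban^{\infty}_k(\phi_0), \ban^{\infty}_k(\phi_1))$ are within $2 \epsilon_j$ of $d_p(P(f_{0, j}), P(f_{1, j}))$.
It remains to let $j \to \infty$ and use Theorem \ref{thm_gupta}b).
\end{proof}

\section{Characterization of submultiplicative norms}\label{sect_subm}

The aim of this section is to deduce Theorem \ref{thm_char} from Lemma \ref{lem_count}.
In Section \ref{sect_degree}, we select a degree which almost computes $FS(N)_*$, and recall how to extend polynomials from a cone.
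In Section \ref{sect_subspace}, we find a subspace of almost full dimension on which the two norms are close.

Besides Lemmas \ref{lem_morse}, \ref{lem_count} and formula (\ref{eq_vol}), we use Cartan's Theorem B, resolution of indeterminacies, and the following standard facts.
\begin{itemize}
\item[(i)] For any norm $M$ on a complex vector space of dimension $d$, there is a Hermitian norm $H$ with $M \leq H \leq \sqrt{d} \cdot M$. This is John's theorem, see \cite{Pisier}.
\item[(ii)] There is $k_0 \geq 1$ such that for all $k \geq k_0$, the sections of $L^{\otimes k}$ define a map which is birational onto its image, see \cite[\S 2.2]{Lazarsfeld}.
\item[(iii)] For the functions $B_k$ associated with $(L, h^L)$, we have $\frac{1}{2k} \log B_k \to P(0)$ outside a proper analytic subset of $X$, see \cite[Theorem 1.4]{BermanEnv}.
\item[(iv)] The supremum of a family of psh functions which is locally bounded from above equals its upper semicontinuous regularization outside a pluripolar set. If locally bounded psh functions increase almost everywhere to a psh function, their Monge-Amp\`ere measures converge weakly to that of the limit. Both statements are from \cite{BT}.
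\end{itemize}

\subsection{The subring generated by one degree}\label{sect_degree}

Let $N$ be as in Theorem \ref{thm_char}.
By boundedness, there is $C_0 > 0$ such that $e^{-C_0 k} \ban^{\infty}_k(0) \leq N_k \leq e^{C_0 k} \ban^{\infty}_k(0)$.
The potentials of $FS(N_k)^{1/k}$ and $FS(N)_*$ are, respectively,
\begin{equation}\label{eq_fs}
	\psi_k := \sup \Big\{ \frac{1}{k} \log |s| : \| s \|_k \leq 1 \Big\},
	\qquad
	u := \Big( \sup_{k \geq 1} \psi_k \Big)^*,
\end{equation}
where the star denotes the upper semicontinuous regularization.
As $\psi_k \leq C_0$, the function $u$ is $\theta$-psh and $\psi_k \leq u \leq C_0$. Therefore
\begin{equation}\label{eq_apriori}
	\ban^{\infty}_k(u) \leq N_k \leq e^{2 C_0 k} \ban^{\infty}_k(u).
\end{equation}
Lemma \ref{lem_morse} gives $N_k \leq C k^{n/2} e^{C_0 k} \hilb_k(0)$, so $\psi_k \geq \frac{1}{2k} \log B_k - C_0 - o(1)$.
By (iii), $u \geq P(0) - C_0$ almost everywhere, and hence everywhere. So $u$ has minimal singularities.

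For each $q \geq k_0$, we fix a section $\sigma_q \in H^0(X, L^{\otimes q})$ with $\| \sigma_q \|_q = 1$.

\begin{lem}\label{lem_degree}
For any $\delta \in ]0, 1[$, there are $m \geq k_0$ and a basis $e_1, \ldots, e_r$ of $H^0(X, L^{\otimes m})$ such that $\| e_i \|_m \leq 1$ for all $i$, $3 \sqrt{r} \leq e^{\delta m}$, and
\[
	\int_U \theta_v^n > (1 - \delta) \vol(L),
	\qquad \text{where} \quad
	v := \frac{1}{2m} \log \sum_{i = 1}^{r} |e_i|^2,
	\quad
	U := \{ v > u - \delta \}.
\]
\end{lem}

Note that $U$ is open, since $u$ is upper semicontinuous, and that $U$ avoids the base locus $\{ v = -\infty \}$.

\begin{proof}
Let $\Omega$ be the Zariski open set where none of $\sigma_{k_0}, \ldots, \sigma_{2k_0 - 1}$ vanishes.
Taking products of these sections, we see that $\psi_k$ is finite on $\Omega$ for all $k \geq k_0$.
By submultiplicativity, the sequence $k \psi_k$ is superadditive.
Hence $\psi_{2^j}$ increases with $j$, and by Fekete's lemma its limit on $\Omega$ is $\sup_k \psi_k$.

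For $m = 2^j \geq k_0$, apply (i) to $N_m$, and take an orthonormal basis for the resulting Hermitian norm.
Its elements have $N_m$-norm at most one, and the associated function $v = v_j$ satisfies
\[
	v_j \leq \psi_{2^j} \leq v_j + \eta_j, \qquad \eta_j := 2^{-j - 1} \log n_{2^j}.
\]
The $\eta_j$ are summable and $v_j \leq v_{j + 1} + \eta_{j + 1}$.
So the $\theta$-psh functions $w_j := v_j - \sum_{i > j} \eta_i$ increase with $j$.
They are smooth on $\Omega$, and by (iv) they tend to $u$ outside a pluripolar set.
By (iv) again, $\theta_{v_j}^n = \theta_{w_j}^n \to \theta_u^n$ weakly on $\Omega$.

The open sets $U_i := \Omega \cap \{ w_i > u - \delta \}$ increase, and they cover $X$ up to a pluripolar set.
By (\ref{eq_vol}), we can fix $i$ with $\int_{U_i} \theta_u^n > (1 - \delta) \vol(L)$.
As $U_i$ is open, weak convergence gives $\int_{U_i} \theta_{v_j}^n > (1 - \delta) \vol(L)$ for large $j$.
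For large $j$, we also have $U_i \subset \{ v_j > u - \delta \}$, and $3 \sqrt{n_m} \leq e^{\delta m}$ for $m = 2^j$.
\end{proof}

The next lemma is a crude form of the extension theorem of \cite{Bost}, \cite{Randriam}, and the open mapping argument is theirs.

\begin{lem}\label{lem_ext}
Let $Z \subset \comp^r$ be the affine cone over a projective variety.
There is $C > 0$ such that for all $l \geq 1$, every homogeneous polynomial $Q$ of degree $l$ agrees on $Z$ with a polynomial $\sum_{|\beta| = l} c_{\beta} z^{\beta}$ whose coefficients satisfy
\[
	|c_{\beta}| \leq C \cdot (2 \sqrt{r})^l \cdot \sup_{z \in Z, \, |z| = 1} |Q(z)|.
\]
\end{lem}

\begin{proof}
Let $\mathbb{B} \subset \comp^r$ be the open unit ball, and let $K \subset \mathbb{B}$ be the closed polydisc of radius $1 / (2 \sqrt{r})$ centered at $0$.
By Cartan's Theorem B, the restriction $\mathscr{O}(\mathbb{B}) \to \mathscr{O}(Z \cap \mathbb{B})$ is surjective.
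Both spaces are Fr\'echet for locally uniform convergence, see \cite{GunningRossi}, so this map is open.
Hence, for some $C > 0$, the image of $\{ G : \sup_K |G| < 1 \}$ contains every holomorphic function on $Z \cap \mathbb{B}$ bounded by $1 / C$.
By scaling, $Q|_{Z \cap \mathbb{B}}$ has an extension $G \in \mathscr{O}(\mathbb{B})$ with $\sup_K |G| \leq C \sup_{Z \cap \mathbb{B}} |Q|$.
Since $Z$ is a union of lines through $0$, the part of degree $l$ of the Taylor series of $G$ agrees with $Q$ on $Z$.
Cauchy's estimates on $K$ bound its coefficients as required.
\end{proof}

\subsection{A large subspace on which the norms are close}\label{sect_subspace}

We now bound $N_k$ from above by an $L^2$-norm, and use Lemma \ref{lem_count} to discard the directions in which this $L^2$-norm is much larger than $\ban^{\infty}_k(u)$.

\begin{proof}[Proof of Theorem \ref{thm_char}]
Fix $\delta \in ]0, 1[$, and take $m$, $e_1, \ldots, e_r$, $v$, $U$ from Lemma \ref{lem_degree}.
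Let $Y \to X$ be a smooth birational model, isomorphic to $X$ over $\{ v > -\infty \}$, on which $[e_1 : \cdots : e_r]$ becomes a morphism $f : Y \to \mathbb{P}^{r - 1}$.
We regard $U$ as a subset of $Y$, and fix a smooth positive volume form on $Y$.
We give $F := f^* \mathscr{O}(1)$ the pull-back of the standard Fubini-Study metric.
Its first Chern form $\alpha$ is semi-positive, and $\alpha = m \theta_v$ on $U$.

Let $W_l \subset H^0(Y, F^{\otimes l})$ be the space of pull-backs of homogeneous polynomials of degree $l$.
Its dimension is the Hilbert function of $f(Y)$.
By (ii), the variety $f(Y)$ has dimension $n$ and degree $\int_Y \alpha^n$, so
\begin{equation}\label{eq_hilbert}
	\lim_{l \to \infty} \frac{n!}{l^n} \dim W_l = \int_Y \alpha^n.
\end{equation}

Write $k = lm + q$ with $m \leq q < 2m$.
As $q$ takes finitely many values, we may fix it and let $l \to \infty$.
Consider the linear injection
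\[
	\iota : W_l \to H^0(X, L^{\otimes k}), \qquad \iota(Q) := \sigma_q \cdot Q(e_1, \ldots, e_r).
\]
On $U$, it satisfies
\begin{equation}\label{eq_pointwise}
	|\iota(Q)| = |\sigma_q| \cdot |Q|_F \cdot e^{lmv}.
\end{equation}
There are at most $(l + 1)^r$ monomials of degree $l$, and by submultiplicativity their images under $\iota$ have $N_k$-norm at most one.
We apply Lemma \ref{lem_ext} to the cone over $f(Y)$, and then the first part of Lemma \ref{lem_morse}.
For large $l$ and all $Q \in W_l$, this gives
\begin{equation}\label{eq_n_l2}
	\| \iota(Q) \|_k
	\leq
	C (l + 1)^r (2 \sqrt{r})^l \sup_Y |Q|_F
	\leq
	(3 \sqrt{r})^l \| Q \|_{L^2}
	\leq
	e^{\delta k} \| Q \|_{L^2}.
\end{equation}

By (i), there is a Hermitian norm $H_l$ on $W_l$ with
\begin{equation}\label{eq_john}
	\| \iota(Q) \|_{\ban^{\infty}_k(u)} \leq \| Q \|_{H_l} \leq \sqrt{n_k} \cdot \| \iota(Q) \|_{\ban^{\infty}_k(u)}.
\end{equation}
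Choose an $L^2$-orthonormal basis of $W_l$ which is orthogonal for $H_l$.
Let $S_l$ be the set of its elements with $\| Q \|_{H_l} \leq e^{-\delta k}$, and let $E_l$ be the span of the others.
For $Q \in S_l$, we have $|\iota(Q)| \leq e^{k (u - \delta)}$. By (\ref{eq_pointwise}), this means that on $U$,
\[
	|\sigma_q| \cdot |Q|_F \leq e^{qv} \cdot e^{-k (v - u + \delta)}.
\]
The right-hand side tends to zero at every point of $U$, and $\sigma_q \neq 0$ almost everywhere.
So Lemma \ref{lem_count} applies to the families $S_l$, with $A := Y \setminus U$.
Combining it with (\ref{eq_hilbert}), we get
\[
	\liminf_{l \to \infty} \frac{n!}{l^n} \dim E_l
	\geq
	\int_U \alpha^n
	=
	m^n \int_U \theta_v^n
	>
	(1 - \delta) m^n \vol(L).
\]
Since $k / l \to m$, it follows from (\ref{eq_vol}) that $\dim E_l \geq (1 - \delta) n_k$ for large $l$.

On $E_l$, we have $\| \cdot \|_{L^2} \leq e^{\delta k} \| \cdot \|_{H_l}$.
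By (\ref{eq_n_l2}) and (\ref{eq_john}), we deduce that $N_k \leq e^{3 \delta k} \ban^{\infty}_k(u)$ on $\iota(E_l)$ for large $l$.
Taking $W \subset \iota(E_l)$ in (\ref{eq_spec}), we see that $\Lambda_j(N_k, \ban^{\infty}_k(u)) \geq -3 \delta k$ for $j \leq \dim E_l$.
By (\ref{eq_apriori}), all the numbers $\Lambda_j(N_k, \ban^{\infty}_k(u))$ lie in $[-2 C_0 k, 0]$.
Therefore
\[
	\limsup_{k \to \infty} \frac{1}{k^p} d_p\big(N_k, \ban^{\infty}_k(u)\big)^p \leq (3 \delta)^p + \delta \cdot (2 C_0)^p.
\]
As $C_0$ does not depend on $\delta$, letting $\delta \to 0$ completes the proof.
\end{proof}

\end{document}
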